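# A Near-Optimal Quantum Algorithm for Planar Bichromatic Closest Pair, and Faster Algorithms for Hopcroft's Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the quantum time complexity of *Bichromatic Closest Pair* in the plane up to polylogarithmic factors, and give faster algorithms for related geometric problems. For $n$ objects with $O(\log n)$-bit integer coordinates, we prove the following.

- *Bichromatic Closest Pair* and *Furthest Pair* in the plane take $\tilde O(n^{2/3})$ quantum time, matching the query lower bound. The previous bound for Bichromatic Closest Pair was $O(n^{3/4+\varepsilon})$, by Aaronson, Chia, Lin, Wang, and Zhang (2020).
- *Segment Intersection* takes $\tilde O(n^{2/3})$ quantum time, which is also near-optimal.
- *Hopcroft's Problem* in the plane takes $O(n^{7/9+\varepsilon})$ quantum time, improving the $\tilde O(n^{5/6})$ bound of Andrejevs, Belovs, and Vihrovs (2024). The same algorithm improves the exponents of Hopcroft's Problem and Bichromatic Closest Pair in every higher fixed dimension. We do not know whether these exponents are optimal.

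Our algorithms build on the sampling idea that Akmal and Jin introduced for Longest Common Substring. All geometric structure is built once from random samples, and the quantum walk maintains only a sorted list.

## 1 Introduction

Many basic problems in computational geometry ask for a pair of input objects in a given relation: a red point close to a blue point, two segments that cross, or a point on a line. In the plane, the first two have had $O(n\log n)$-time classical algorithms since the 1970s (see [SH76, AESW91]). The third, known as Hopcroft's Problem, can be solved in $O(n^{4/3})$ time [CZ22].

The quantum *query* complexity of these problems is $\Theta(n^{2/3})$, by Ambainis' quantum walk [Amb07] and the lower bound for Element Distinctness [AS04]. Their *time* complexity is less well understood. An efficient walk needs a dynamic data structure with worst-case update time that is also *history-independent*, meaning that its representation does not depend on the order of past updates.

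Aaronson, Chia, Lin, Wang, and Zhang [ACL+20] built such a structure for the monochromatic Closest Pair problem and obtained $\tilde O(n^{2/3})$ time. (The notation $\tilde O$ suppresses polylogarithmic factors, and $\varepsilon>0$ is an arbitrary constant.) For exact Bichromatic Closest Pair (BCP) in $\mathbb R^d$, they noted that no history-independent nearest-neighbor structure is known. They used amplitude amplification instead and obtained $O(n^{1-1/(2d)+\varepsilon})$ time. This left a polynomial gap even in the plane, between $n^{2/3}$ and $n^{3/4}$.

For Hopcroft's Problem in $\mathbb R^d$, Andrejevs, Belovs, and Vihrovs [ABV24] obtained $\tilde O(n^{1-1/(2d+2)})$ time. In the plane they gave two different algorithms, both running in $\tilde O(n^{5/6})$ time.

### 1.1 Our Results

We close the gap for planar BCP, and improve the other two bounds in every dimension. Define
$$\alpha(k)=\frac{4k^2-2}{4k^2+3k-4},\qquad\text{so that }\ \alpha(1)=\tfrac23,\quad \alpha(2)=\tfrac79,\quad \alpha(3)=\tfrac{34}{41}.$$

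| Problem | Previous time | This work | Query lower bound |
|---|---|---|---|
| BCP, $d=2$ | $n^{3/4+\varepsilon}$ [ACL+20] | $\tilde O(n^{2/3})$ (Thm. 3.1) | $\Omega(n^{2/3})$ |
| Furthest Pair, $d=2$ | | $\tilde O(n^{2/3})$ (Thm. 3.1) | $\Omega(n^{2/3})$ |
| Segment Intersection | | $\tilde O(n^{2/3})$ (Thm. 4.1) | $\Omega(n^{2/3})$ |
| Hopcroft, $d=2$ | $\tilde O(n^{5/6})$ [ABV24] | $n^{7/9+\varepsilon}$ (Thm. 5.1) | $\Omega(n^{2/3})$ |
| Hopcroft, $d\ge3$ | $\tilde O(n^{1-1/(2d+2)})$ [ABV24] | $n^{\alpha(d)+\varepsilon}$ (Thm. 5.1) | $\Omega(n^{2/3})$ |
| BCP, $d\ge3$ | $n^{1-1/(2d)+\varepsilon}$ [ACL+20] | $n^{\alpha(\lceil d/2\rceil)+\varepsilon}$ (Thm. 5.1) | $\Omega(n^{2/3})$ |

The last three rows are strict improvements, because $1-\alpha(k)>1/(2k+2)$ for all $k\geq 1$, and $\lceil d/2\rceil+1\le d$ for $d\ge3$.

### 1.2 Technical Overview

Akmal and Jin [AJ22, Section 3.2.3] met a similar obstacle in their algorithm for Longest Common Substring. They needed a comparison-based, history-independent structure for range queries, and none was known. Their solution was to sample the input *before* the walk and give each item an integer label that records its position among the samples. Labels never change, and a typical state of the walk has few items with any one label. They asked whether this idea has further applications.

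We label each object by its cell in a subdivision defined by a sample. The subdivision is never updated, so it can be stored in any classical data structure.

#### 1.2.1 Bichromatic Closest Pair in the Plane

We triangulate the Voronoi diagram of about $r$ sampled blue points. Inside one triangle, only about $n/r$ blue points can ever be closer than the nearest sample. The walk stores $r$ red points, sorted by triangle, so only $\tilde O(n)$ red–blue pairs remain as candidates.

A single blue point may belong to many of these pairs. We therefore arrange all the pairs in one tree and search it in $\tilde O(\sqrt n)$ time. The total time is $\tilde O(r+n/\sqrt r)$, which is $\tilde O(n^{2/3})$ for $r=n^{2/3}$.

#### 1.2.2 Segment Intersection

The labels come from a segment tree built on the sample. Each label is owned by $O(n/r)$ segments, and every segment needs to inspect only $O(\log n)$ labels.

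#### 1.2.3 Hopcroft's Problem

The walk stores $r=n^{7/9}$ points and lines. A first sample divides the points into about $n^{2/3}$ buckets. Each bucket holds about $n^{1/9}$ stored points and is crossed by about $n^{4/9}$ stored lines.

For one bucket, we can build the dual arrangement of its points and then search the crossing lines, each in $n^{2/9}$ time. Searching over the buckets gives a checking time of $n^{5/9}$. The walk makes $n/r=n^{2/9}$ checks.

The difficulty is that we cannot afford to store the list of crossing lines for every bucket. Instead, we sort the lines by a second static structure, built from a sample *of the buckets*. This structure is efficient only for an average bucket. We compensate by choosing each bucket with probability proportional to the size of its search.

### 1.3 Related Work

**Quantum algorithms in geometry.** Sadakane, Sugawara, and Tokuyama [SST01] studied intersection and proximity problems using amplitude amplification, and sketched a BCP algorithm similar to that of [ACL+20]. Ambainis and Larka [AL20] combined random samples with amplitude amplification for 3SUM-hard problems. Elbassioni and Ray [ER26] recently gave output-sensitive algorithms for planar hulls and envelopes.

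Two of our ingredients appear in [ABV24]: quantum backtracking in a geometric tree, and Grover search against the arrangement of a small group of objects. Our treatment of buckets with unequal costs is a simple form of variable-time search [Amb10, Vih25].

**Classical geometric sampling.** Our static structures adapt standard tools. These are nets and conflict lists [HW87, CS89], hierarchies of cuttings [Cla88, Cha93], partitions built against a set of test ranges [Mat92], and hereditary segment trees [CEGS94].

### 1.4 Paper Organization

Section 2 collects definitions and tools. Sections 3, 4, and 5 treat planar BCP, Segment Intersection, and Hopcroft's Problem, and can be read independently. Section 6 lists open problems.

## 2 Preliminaries

### 2.1 Notation and Random Samples

We write $[n]=\{1,\dots,n\}$. An event holds *with high probability* (w.h.p.) if its failure probability can be made $n^{-c}$ for any constant $c$. Samples are uniform and drawn with replacement.

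**Lemma 2.1 (Nets).** Let $H$ be a list, and let $\mathcal F$ be a family of $n^{O(1)}$ subsets of $H$, fixed in advance. For $t\ge1$ and a large enough constant $c$, a sample of size $\lceil ct\ln n\rceil$ w.h.p. meets every set in $\mathcal F$ that has more than $|H|/t$ members.

*Proof.* Each such set is missed with probability at most $(1-1/t)^{ct\ln n}\le n^{-c}$. Take a union bound. ∎

We call such a sample a *$t$-net sample*. Our families will consist of sets with $O(\log n)$-bit descriptions, so they have size $n^{O(1)}$.

### 2.2 Problem Definitions

The dimension $d$ is constant. We make no general position assumptions.

> **Bichromatic Closest Pair.** *Input:* Lists $A,B$ of $n$ points in $\mathbb R^d$. *Task:* Find $a\in A$ and $b\in B$ minimizing $\|a-b\|$.

> **Furthest Pair.** *Input:* A list of $n$ points in $\mathbb R^d$. *Task:* Find two points at maximum distance.

> **Segment Intersection.** *Input:* A list of $n$ closed segments of positive length in the plane. *Task:* Find two that share a point, if any exist.

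> **Hopcroft's Problem.** *Input:* Lists of $n$ points and $n$ hyperplanes in $\mathbb R^d$. *Task:* Find a point that lies on one of the hyperplanes, if any exists.

### 2.3 Computational Model

Coordinates and coefficients are $O(\log n)$-bit integers. An oracle returns the $i$-th input object and may be queried in superposition. Time counts queries, elementary gates, and quantum random access gates, as in [Amb07, AJ22, ABV24]. A classical time-$T$ algorithm can thus be run in superposition in $\tilde O(T)$ time.

### 2.4 Basic Quantum Primitives

**Amplitude amplification [BHMT02].** Suppose a time-$T$ procedure outputs a verified solution with probability at least $p$. Then a solution can be found w.h.p. in $\tilde O(T/\sqrt p)$ time. The reflections act only on the procedure's workspace, so it may read a larger data structure. Grover search is a special case.

**Uniform sampling [BBHT98].** Suppose at least a $p$ fraction of a set is marked. Using $O(1/\sqrt p)$ tests, Grover search outputs a marked element with probability at least $1/4$. All marked elements are equally likely.

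**Theorem 2.2 (Tree search [Mon18]).** Consider a rooted binary tree of depth $\tilde O(1)$. Suppose that in time $\tau$ we can compute the children of a node and decide whether it is marked. Given an upper bound $T$ on the number of nodes, we can w.h.p. find a marked node, or report that there is none, in $\tilde O(\tau\sqrt T)$ time.

We always stop this algorithm after the stated time, even if the bound $T$ is wrong. A node with many children is replaced by a balanced binary tree, which increases the total size by a constant factor.

### 2.5 Quantum Walks

We use quantum walks only through the following lemma.

**Lemma 2.3 (Walking on sorted lists).** Let $2\le r\le m/2$ and $m\le n^{O(1)}$. Suppose each item of $[m]$ has an $O(\log n)$-bit key, computable deterministically in time $\mathsf U$. Suppose the *marked* $r$-subsets of $[m]$ either do not exist or form at least a $\mu$ fraction of all $r$-subsets. Finally, suppose we can decide w.h.p. in time $\mathsf C$ whether $K$ is marked, given random access to $K$ sorted by key and then by index.

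Then we can w.h.p. find a marked subset, or report that there is none, in time
$$\tilde O\big(r\mathsf U+\mu^{-1/2}(\sqrt r\,\mathsf U+\mathsf C)\big).$$

*Proof.* The walk of [MNRS11] on the Johnson graph has cost of order $\mathsf S+\mu^{-1/2}(\sqrt r\,\mathsf U'+\mathsf C)$, where $\mathsf S$ and $\mathsf U'$ are the setup and update costs.

Store the sorted list in the dynamic array of [AJ22, Section 3.2.2], which builds on [Amb07, BLPS22]. This array is history-independent. It supports access, insertion, and deletion by position in worst-case $\tilde O(1)$ time, w.h.p. over its coins. Its rare failures are covered by the analysis in [Amb07, Section 6].

Binary search gives the position of an item. Hence $\mathsf U'=\tilde O(\mathsf U)$ and $\mathsf S=\tilde O(r\mathsf U)$. ∎

The items of $K$ whose keys lie in a given range form an interval of the sorted list. A checking procedure can find this interval in $\tilde O(1)$ time.

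## 3 Bichromatic Closest Pair in the Plane

The goal of this section is our main result.

**Theorem 3.1.** In the plane, Bichromatic Closest Pair and Furthest Pair have quantum algorithms running in $\tilde O(n^{2/3})$ time.

### 3.1 Reduction to Points and Planes

Both problems reduce to the following one.

> **Point Below a Plane.** *Input:* A list $A$ of $n$ pairs $(x_a,z_a)\in\mathbb Z^2\times\mathbb Z$, and a list $B$ of $n$ affine functions $f_b(x)=\langle g_b,x\rangle+h_b$ with integer coefficients. *Task:* Find a *witness* $(a,b)$ with $f_b(x_a)>z_a$, if one exists.

Indeed, $\|a-b\|^2<\lambda$ holds exactly when $2\langle b,a\rangle-\|b\|^2>\|a\|^2-\lambda$. Negating both sides handles $\|a-b\|^2>\lambda$, and for Furthest Pair we take $A=B$. Squared distances are $O(\log n)$-bit integers, so binary search on $\lambda$ finds an optimal pair.

We need one classical tool, which follows from three-dimensional convex hulls [PH77] and planar point location [Kir83].

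**Lemma 3.2 (Envelopes).** Suppose we are given a box in the plane and $m$ affine functions, with $O(\log n)$-bit rational coefficients. In $\tilde O(m)$ time we can split the box into $O(m)$ triangles, so that on each triangle the pointwise maximum equals one of the functions. The vertices have $O(\log n)$-bit rational coordinates. Given a point of the box, we can find a triangle containing it, and evaluate the maximum, in $\tilde O(1)$ deterministic time.

### 3.2 Labels from a Sample

Set $r=\lceil n^{2/3}\rceil$. Draw an $r$-net sample of $B$, and let $F$ be the pointwise maximum of the sampled functions. Apply Lemma 3.2 in a box large enough to contain every possible $x_a$. This gives $\tilde O(r)$ triangles. The *label* $\tau(a)$ is the triangle returned for $x_a$.

Use Grover search to look for an $a$ with $F(x_a)>z_a$. If there is one, it forms a witness with a sampled function, and we stop. From now on, assume that $z_a\ge F(x_a)$ for every $a$.

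We say that $b$ *conflicts* with a triangle if $f_b(v)>F(v)$ at one of its vertices $v$.

**Lemma 3.3.**

1. If $(a,b)$ is a witness, then $b$ conflicts with $\tau(a)$.
2. W.h.p., each triangle conflicts with at most $3n/r$ members of $B$.

*Proof.* For (1), the function $f_b-F$ is affine on $\tau(a)$ and positive at $x_a$. So it is positive at some vertex.

For (2), apply Lemma 2.1 to the sets $\{b:f_b(v)>h\}$, where $v$ and $h$ have $O(\log n)$ bits. For a vertex $v$ and $h=F(v)$, this set misses the sample. It therefore has at most $n/r$ members. ∎

Next, build a balanced binary tree $\mathcal B$ whose leaves are the triangles.

**Lemma 3.4.** After $\tilde O(r)$ preprocessing time, we can decide in $\tilde O(1)$ time whether a given $b$ conflicts with some triangle below a given node $u$ of $\mathcal B$.

*Proof.* Let $V_u$ be the set of vertices of the triangles below $u$. We must decide whether
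$$\max_{v\in V_u}\big(\langle g_b,v\rangle-F(v)\big)>-h_b.$$
The left side is a maximum of $|V_u|$ affine functions of $g_b$. Apply Lemma 3.2 at every node, using a box that contains all possible gradients. The total size is $\sum_u|V_u|=\tilde O(r)$. ∎

### 3.3 The Quantum Walk

We walk on $r$-subsets $K$ of $A$, using $\tau(a)$ as the key. A subset is marked if one of its points belongs to a witness. If a witness exists, then $\mu\ge r/n$.

**Proposition 3.5 (Checking cost).** Assuming Lemma 3.3(2) holds, every $K$ can be checked in $\tilde O(\sqrt n)$ time.

*Proof.* Consider a tree with three layers.

1. The top layer is a balanced binary tree whose leaves are the members $b$ of $B$.
2. Below each $b$, attach the nodes of $\mathcal B$ that have a triangle conflicting with $b$ below them.
3. Below each such triangle $\tau$, attach the points $a\in K$ with label $\tau$. Mark the resulting leaf if $(a,b)$ is a witness.

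By Lemma 3.3(1), the tree has a marked leaf exactly when $K$ is marked. Children can be computed in $\tilde O(1)$ time, using Lemma 3.4 in the second layer and the sorted list in the third.

The first layer has $O(n)$ nodes. The second has $O(\log n)$ nodes for each conflicting pair $(b,\tau)$, and there are $\tilde O(r)\cdot3n/r=\tilde O(n)$ such pairs. In the third layer, each of the $r$ stored points appears at most $3n/r$ times. So the tree has $\tilde O(n)$ nodes, and Theorem 2.2 applies. ∎

*Proof of Theorem 3.1.* Preprocessing takes $\tilde O(r+\sqrt n)$ time. By Lemma 2.3, the walk takes
$$\tilde O\Big(r+\sqrt{n/r}\,\big(\sqrt r+\sqrt n\big)\Big)=\tilde O(n^{2/3})$$
time. One more tree search on the subset it returns produces the witness. ∎

**Proposition 3.6.** Both problems require $\Omega(n^{2/3})$ quantum queries.

*Proof.* Given lists $u,v$ of $n$ numbers in $[N]$, with $N=n^{O(1)}$, deciding whether some $u_i$ equals some $v_j$ requires $\Omega(n^{2/3})$ queries. This follows from [AS04] by splitting an Element Distinctness instance at random. For BCP, use the points $(u_i,0)$ and $(v_j,0)$, essentially as in [ACL+20].

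For Furthest Pair, put $M=100N^2$. Let $p(u)$ be a lattice point nearest to $M(\cos(u/N),\sin(u/N))$, and use the points $p(u_i)$ and $-p(v_j)$. If some $u_i=v_j$, the diameter is at least $2M-2$. Otherwise it is at most $2M\cos(1/(2N))+2\le 2M-18$. ∎

## 4 Segment Intersection

**Theorem 4.1.** Segment Intersection has a quantum algorithm running in $\tilde O(n^{2/3})$ time.

This is near-optimal, since the segments from $(u_i,0)$ to $(u_i,1)$ encode Element Distinctness.

### 4.1 Labels from a Sample

Apply the shear $(x,y)\mapsto(Mx+y,y)$, where $M=n^{O(1)}$ exceeds every difference of $y$-coordinates. Distinct endpoints now have distinct $x$-coordinates.

Set $r=\lceil n^{2/3}\rceil$, and let $S$ be the set of segments in an $r$-net sample. Test $S$ for an intersection classically [SH76], and stop if there is one.

Draw vertical lines through the endpoints of $S$, and two more lines strictly beyond the input. They bound $\tilde O(r)$ closed *elementary slabs*. Build a balanced binary tree over these slabs, where the slab of a node is the union of the slabs below it.

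A segment *spans* a node if its $x$-projection contains that of the node's slab. No segment spans the root. For a non-root node $\nu$:

- A segment is *present* at $\nu$ if it meets the slab of $\nu$ and does not span the parent of $\nu$.
- It is *long* at $\nu$ if it is present at $\nu$ and spans $\nu$.

A segment that meets a slab without spanning it has an endpoint in that slab. Hence each segment is present at $O(\log n)$ nodes.

The sampled segments that are long at $\nu$ are disjoint. We store them in vertical order, and removing them splits the slab into convex *gaps*. For any other segment $e$ present at $\nu$, binary search locates the two ends of its part inside the slab. This either finds a gap containing that part, or finds a sampled long segment that $e$ meets.

Use Grover search to look for a segment that meets a different sampled long segment in this way, or that shares an endpoint with a different sampled segment. If there is one, we stop. From now on, assume there is none. The preprocessing takes $\tilde O(r+\sqrt n)$ time.

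The *labels* are the gaps of all nodes, together with the elementary slabs.

- A segment *touches* a gap of $\nu$ if it is present at $\nu$ and its part in the slab lies in that gap. It *owns* the gap if it is also long at $\nu$.
- A segment both touches and owns each elementary slab that contains one of its endpoints.

Each segment touches $O(\log n)$ labels, and they can be listed in $\tilde O(1)$ time.

**Lemma 4.2.**

1. If two segments intersect, then one of them owns a label that the other touches.
2. W.h.p., every label has at most $n/r+2$ owners.

*Proof.* For (1), follow a root-to-leaf path of slabs containing a common point $z$. If neither segment spans the leaf, both have an endpoint in it, and we are done.

Otherwise, let $\nu$ be the first node on the path that one of them spans. Both are present at $\nu$, and one is long there. Since the preliminary search found nothing, neither is a sampled long segment at $\nu$, and neither meets one inside the slab. So both touch the gap containing $z$, and the long one owns it.

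For (2), the set of owners of a gap is determined by four vertical lines (bounding the slabs of the node and its parent) and at most two segments. It contains no sampled segment, so Lemma 2.1 bounds its size by $n/r$.

The same argument applies to the segments with an endpoint in the interior of an elementary slab. Each bounding line contains at most one endpoint, because shared endpoints were ruled out. ∎

### 4.2 The Quantum Walk

*Proof of Theorem 4.1.* Let $q=O(\log n)$ bound the number of labels that a segment owns. We walk on $r$-subsets $K$ of $[n]\times[q]$. The key of $(e,j)$ is the $j$-th label owned by $e$, or $\bot$ if there is none.

Mark $K$ if it contains an item $(e,j)$ with key $\ell\ne\bot$ such that:

- at most four items of $K$ have key $\ell$, and
- some segment $e'\ne e$ touches $\ell$ and intersects $e$.

To check $K$, run Grover search over $e'$. For each label touched by $e'$, look up the stored items with that key, and test them if there are at most four. This takes $\tilde O(\sqrt n)$ time.

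Suppose two segments intersect, and fix the item given by Lemma 4.2(1). Condition on $K$ containing it. The expected number of other items of $K$ with the same key is at most $(n/r+2)\,r/(nq)\le2$. By Markov's inequality, $K$ is then marked with probability at least $1/2$.

Thus $\mu\ge r/(2nq)$, and Lemma 2.3 gives time $\tilde O(r+n/\sqrt r)=\tilde O(n^{2/3})$. ∎

## 5 Hopcroft's Problem and Higher Dimensions

**Theorem 5.1.** Fix $\varepsilon>0$. For $d\ge2$, Hopcroft's Problem in $\mathbb R^d$ can be solved in $O(n^{\alpha(d)+\varepsilon})$ quantum time. For $d\ge3$, Bichromatic Closest Pair and Furthest Pair in $\mathbb R^d$ can be solved in $O(n^{\alpha(\lceil d/2\rceil)+\varepsilon})$ quantum time.

We treat the problems together. Fix $D$, and consider either of two symmetric relations on nonzero vectors in $\mathbb R^{D+1}$, each with an exponent $k$:

- **(I)** $x\sim y$ if $\langle x,y\rangle=0$. Here $k=D$.
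- **(H)** $x\sim y$ if $\langle x,y\rangle>0$. Here $k=\lfloor D/2\rfloor$.

**Theorem 5.2.** Suppose $k\ge2$. Given lists $A,B$ of $n$ nonzero integer vectors, we can find $a\in A$ and $b\in B$ with $a\sim b$, if they exist, in $O(n^{\alpha(k)+\varepsilon})$ quantum time.

*Proof of Theorem 5.1 from Theorem 5.2.* For Hopcroft's Problem, use (I) with $D=d$. Map a point $p$ to $(p,1)$, and the hyperplane $\langle w,\cdot\rangle=c$ to $(w,-c)$.

For the other two problems, use (H) with $D=d+1$, so that $k=\lceil d/2\rceil$. We have
$$\big\langle(a,\|a\|^2,1),\ (2b,-1,\lambda-\|b\|^2)\big\rangle=\lambda-\|a-b\|^2.$$
Binary search on $\lambda$ solves BCP. Negating the second vector gives Furthest Pair. ∎

For the rest of the section, fix a small constant $\delta>0$ and put $\rho=\lceil n^\delta\rceil$. We write $O^*(f)$ for $f\cdot n^{O(\delta)}$, where the constant in the exponent depends only on $D$. Other constants, and the exponents of logarithmic factors, may depend on $\delta$.

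### 5.1 Cells and Cutting Trees

A *cell* is the set of all combinations, with strictly positive coefficients, of some linearly independent integer vectors. These vectors are its *generators*. We identify a single vector with the cell it generates. Two cells *conflict* if they contain related vectors.

Conflicts can be read off from the matrix of inner products between the generators of the two cells.

- In case (H), the cells conflict exactly when some entry is positive.
- In case (I), they conflict exactly when there are entries of both signs, or all entries are zero.

To see this, note that $\langle x,y\rangle$ is a positive combination of all the entries. The weight can be concentrated near any one entry, and cells are connected.

We use two standard bounds on the *bottom-vertex triangulation* [Cla88; Mat02, Section 6.5]. This triangulation adds no vertices and can be computed in polynomial time in fixed dimension. In dimension at most $D$, it has

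- $O((p+1)^D)$ simplices for a simplex subdivided by $p$ hyperplanes, and
- $O((p+1)^{\lfloor D/2\rfloor})$ simplices for a polytope with at most $p$ facets.

Neither bound needs general position, since the number of maximal simplices is at most the number of maximal chains of faces. In an arrangement, such a chain is specified by at most $D$ hyperplanes and $D$ signs. For polytopes, the number of chains is maximized by duals of cyclic polytopes [BE00].

**Lemma 5.3 (Covering).** Let $U$ be a cell and $S$ a list of $m$ cells, all with $O(\log n)$-bit generators. In $\tilde O((m+1)^{O(1)})$ time we can compute $O((m+1)^k)$ cells contained in $U$, such that:

1. none of them conflicts with a member of $S$, and
2. every vector of $U$ that conflicts with no member of $S$ lies in one of them.

The bit length of the generators grows by at most a constant factor.

*Proof.* Let $\sigma$ be the relatively open simplex spanned by the generators of $U$. Up to positive scaling, it represents all of $U$. Let $v_1,\dots,v_p$ be the $O(m)$ generators occurring in $S$.

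In case (I), subdivide the closure of $\sigma$ by the hyperplanes $\langle\cdot,v_i\rangle=0$, and triangulate. The signs of $\langle x,v_i\rangle$ are constant on each relatively open simplex. They determine whether $x$ conflicts with a member of $S$. Keep the relatively open simplices, of all dimensions, that lie in $\sigma$ and have no conflict.

In case (H), a vector $x$ has no conflict exactly when $\langle x,v_i\rangle\le0$ for all $i$. Triangulate the polytope that these inequalities cut from the closure of $\sigma$. Keep the relatively open simplices that lie in $\sigma$.

In both cases, output the cones over the kept simplices. Each vertex solves a linear system of constant size, so Cramer's rule gives the bound on bit length. ∎

**Lemma 5.4 (Cutting trees).** Let $H$ be a list of $n^{O(1)}$ cells with $O(\log n)$-bit generators, and let $t=\rho^L$ for a constant $L\ge1$. A randomized classical algorithm builds a forest of cells of depth at most $L$, in which each child is contained in its parent. The forest assigns to every nonzero vector $x$ a node $\mathrm{home}(x)$ containing $x$. W.h.p., the following hold.

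- **(a)** The construction takes $O^*(t^k)$ time. Each node has $O^*(1)$ children, and there are $O^*(\rho^{jk})$ nodes at depth $j$.
- **(b)** A node at depth $j$ conflicts with at most $|H|/\rho^j$ members of $H$.
- **(c)** For an $O(\log n)$-bit vector $x$, we can compute $\mathrm{home}(x)$ deterministically in $O^*(1)$ time. If its depth is less than $L$, we also obtain a member of $H$ that conflicts with $x$.

Moreover, define $\mathrm{load}(x)=|H|/\rho^j$, where $j$ is the depth of $\mathrm{home}(x)$. If a fixed vector $x$ conflicts with $\deg(x)$ members of $H$, then
$$\mathbf E[\mathrm{load}(x)]\le |H|/t+O^*(1)\cdot\deg(x).\tag{1}$$

*Proof.* The roots are the $3^{D+1}-1$ cells given by the nonzero sign patterns of the coordinates. For $0\le j<L$, draw an independent $\rho^{j+1}$-net sample $G_j$ of $H$. For a node $U$ at depth $j$, let $S_U$ list the members of $G_j$ that conflict with $U$. The children of $U$ are obtained by applying Lemma 5.3 to $U$ and $S_U$.

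Since $L$ is constant, every possible node has an $O(\log n)$-bit description. We may therefore take union bounds over all possible nodes.

*Property (b).* A node at depth $j+1$ conflicts with no member of $G_j$. For members of its parent's list this follows from Lemma 5.3, and the other members do not even conflict with the parent. Now apply Lemma 2.1.

*Property (a).* Let $i\le j<L$. By a Chernoff bound and a union bound, w.h.p. every possible node that conflicts with at most $|H|/\rho^i$ members of $H$ conflicts with $\tilde O(\rho^{j+1-i})$ members of $G_j$.

Taking $i=j$ and using (b), we get $|S_U|=\tilde O(\rho)$. So each node has $\tilde O(\rho^k)$ children, and there are $\tilde O(\rho^{jk})$ nodes at depth $j$.

To compute the lists at depth $j$, pass $G_j$ down from the roots, with each node filtering its parent's list. For $i<j$, the step from depth $i$ to depth $i+1$ costs
$$\tilde O\big(\rho^{(i+1)k}\cdot\rho^{j+1-i}\big)\le O^*(\rho^{jk}).$$
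Each application of Lemma 5.3 costs $O^*(1)$. The total is $O^*(t^k)$.

*Property (c).* Start at the root containing $x$. At a node $U$ of depth less than $L$, stop if $x$ conflicts with a member of $S_U$. Otherwise, move to the first child containing $x$, which exists by Lemma 5.3. The final node is $\mathrm{home}(x)$.

*Inequality (1).* The descent stops at depth $j<L$ only if $G_j$ contains a member that conflicts with $x$. This has probability at most $|G_j|\deg(x)/|H|$. So depth $j$ contributes at most $|G_j|\deg(x)/\rho^j=\tilde O(\rho)\deg(x)$ to the expectation. Depth $L$ contributes at most $|H|/t$. ∎

In our algorithms, a construction that exceeds its time bound is aborted.

### 5.2 Labels from Samples

Set $r=\lceil n^{\alpha(k)}\rceil$. Let $t=\rho^L$ be the largest power of $\rho$ that is at most $r^{(2k-1)/(2k^2-1)}$, and put $s=4(1+r/t^k)$. These choices give
$$t^2\le t^k\le r\qquad\text{and}\qquad s^k\le O^*\big(\sqrt{r/t}\big).\tag{2}$$
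For the second bound, note that if $t$ were not rounded, both $(r/t^k)^k$ and $\sqrt{r/t}$ would equal $r^{k(k-1)/(2k^2-1)}$.

The preprocessing has three steps.

**Step 1: Cells for $A$.** Build a cutting tree $\mathcal T_1$ for $H=B$ with parameter $t$. Use Grover search to look for an $a\in A$ whose home has depth less than $L$. If there is one, Lemma 5.4(c) gives a related pair, and we stop. Otherwise, every $a$ has a home at depth $L$, which conflicts with at most $n/t$ members of $B$.

**Step 2: Buckets.** Number the nodes of $\mathcal T_1$. The key of $a\in A$ is the number of its home, followed by its index. Draw a $t^k$-net sample of $A$. Cut the range of possible keys just before each sampled key, and also wherever the node changes. Call the pieces *buckets*.

There are $N=O^*(t^k)$ buckets. Each bucket $\beta$ belongs to a single depth-$L$ node, which we denote by $V_\beta$. Applying Lemma 2.1 to intervals of keys shows that w.h.p. each bucket has at most $n/t^k+1$ members of $A$.

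**Step 3: Cells for $B$.** Build a cutting tree $\mathcal T_2$ with parameter $t$ for the list $H=(V_\beta)_\beta$, which has one entry per bucket. For $b\in B$, the terms $\mathrm{home}(b)$, $\mathrm{load}(b)$, and $\deg(b)$ refer to this tree.

By Step 1, $\sum_b\deg(b)\le Nn/t$. By (1) and Markov's inequality, there is an explicit bound $\Lambda=O^*(Nn/t)$ such that
$$\sum_{b\in B}\mathrm{load}(b)\le\Lambda\tag{3}$$
with probability at least $0.99$. The key of $b$ is the depth of its home, followed by the number of its home and then its index.

The three steps take $O^*(t^k+\sqrt n)$ time, and each key can be computed in $O^*(1)$ time. We assume below that (3) and all the high-probability events hold.

### 5.3 The Quantum Walk

We walk on $r$-subsets $K$ of the disjoint union of $A$ and $B$, with the members of $A$ sorted first. Call $K$ *light* if
$$\sum_{b\in K\cap B}\mathrm{load}(b)\le4(N+r\Lambda/n).$$
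Call $K$ *marked* if it is light and contains a related pair $(a,b)$ such that the bucket of $a$ has at most $s$ members in $K$.

**Proposition 5.5 (Marked fraction).** If a related pair exists, then $\mu=\Omega(r^2/n^2)$.

*Proof.* Fix a related pair $(a,b)$. It lies in a random $K$ with probability $\Omega(r^2/n^2)$. Given this event, every other item lies in $K$ with probability at most $r/n$.

Since $\mathrm{load}(b)\le N$, inequality (3) bounds the expected total load by $N+r\Lambda/n$. The expected number of stored members in the bucket of $a$ is at most $1+r/t^k$. By Markov's inequality, each of the two conditions for being marked fails with probability at most $1/4$. ∎

**Proposition 5.6 (Checking cost).** We can decide w.h.p. whether $K$ is marked, and find a related pair if it is, in $O^*(\sqrt{rt^{k-1}})$ time.

*Proof.* The load of $b$ depends only on the depth of its home. So $O(L)$ binary searches in the sorted list decide whether $K$ is light. We reject if it is not, and assume from now on that it is.

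**The search space of a bucket.** Let $X$ consist of the nodes of $\mathcal T_2$, the members of $K\cap B$, and $\lceil r/t\rceil$ dummy elements. By (2), $|X|\le O^*(r)$. We say that a bucket $\beta$ *sees*

- a node $U$, if $V_\beta$ conflicts with $U$;
- a member $b$, if it sees $\mathrm{home}(b)$;
- every dummy element.

This relation can be tested in $O^*(1)$ time. If $a\in\beta$ and $a\sim b$ with $b\in K\cap B$, then $\beta$ sees $b$, because $a\in V_\beta$ and $b\in\mathrm{home}(b)$.

Let $T_\beta$ be the number of elements of $X$ that $\beta$ sees. By Lemma 5.4(a) and (b),
$$\sum_\beta T_\beta\ \le\ \sum_{j=0}^{L}O^*(\rho^{jk})\,\frac N{\rho^j}\ +\sum_{b\in K\cap B}\mathrm{load}(b)\ +\ N\lceil r/t\rceil.$$
The first sum is $O^*(Nt^{k-1})$, and $t^{k-1}\le r/t$ by (2). The second is $O^*(Nr/t)$ because $K$ is light. So there is an explicit bound $W$ with
$$\sum_\beta T_\beta\le W=O^*(Nr/t)=O^*(rt^{k-1}).\tag{4}$$

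**Searching one bucket.** We define a procedure $\mathsf{Search}(\beta,T)$. It gives up if $\beta$ has no members in $K$, or more than $s$.

Otherwise, it builds a cutting tree $\mathcal T_3$ for these members, using the smallest power of $\rho$ that exceeds $s$ as the parameter. This takes $O^*(s^k)$ time. By Lemma 5.4(b), nodes at the last level of $\mathcal T_3$ conflict with none of the members. By Lemma 5.4(c), locating a vector $b$ in $\mathcal T_3$ therefore returns a related member whenever there is one.

The nodes of $\mathcal T_2$ that $\beta$ sees are closed under taking parents. Join them under a new root, and attach each member of $K\cap B$ that $\beta$ sees below its home. These members form one interval of the sorted list per node. Mark $b$ if locating it in $\mathcal T_3$ returns a related member.

After conversion to a binary tree, this tree has $O(T_\beta)$ nodes and depth $O(\log n)$. Children and marks can be computed in $O^*(1)$ time. Run Theorem 2.2 with the size bound that is valid when $T_\beta\le2T$, and verify any pair found.

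The procedure takes $O^*(s^k+\sqrt T)$ time. It outputs only related pairs in $K$ whose bucket has at most $s$ stored members. If $\beta$ has such a pair and $T_\beta\le2T$, it finds one w.h.p.

**Choosing a bucket.** Consider the $N|X|$ pairs $(\beta,x)$ with $x\in X$. Because of the dummy elements, $\beta$ sees $x$ in at least $Nr/t$ of them, which is a $1/O^*(t)$ fraction. Apply uniform sampling (Section 2.4) to these pairs, and keep the first component. This takes $O^*(\sqrt t)$ time. By (4), it returns each bucket $\beta$ with probability at least $T_\beta/(4W)$.

**Combining the steps.** Let $T$ be a power of two with $r/(2t)\le T\le W$. Let $\mathsf P_T$ be the procedure that chooses a bucket $\beta$ as above and then runs $\mathsf{Search}(\beta,T)$. By (2), its running time is
$$O^*\big(\sqrt t+s^k+\sqrt T\big)=O^*\big(\sqrt T\big).$$

Suppose $K$ is marked because of a pair in bucket $\beta$. Since $r/t\le T_\beta\le W$, one of our values of $T$ satisfies $T\le T_\beta<2T$. For this value, $\mathsf P_T$ succeeds with probability at least $T/(8W)$. If $K$ is not marked, no $\mathsf P_T$ ever outputs a pair.

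We apply amplitude amplification to each of the $O(\log n)$ procedures $\mathsf P_T$. Each application takes $O^*(\sqrt{W/T}\cdot\sqrt T)=O^*(\sqrt W)$ time. The claim follows from (4). ∎

*Proof of Theorem 5.2.* By Lemma 2.3 and Propositions 5.5 and 5.6, the total time is
$$O^*\Big(t^k+\sqrt n+r+\frac nr\big(\sqrt r+\sqrt{rt^{k-1}}\big)\Big)=O^*\Big(r+n\cdot r^{-(3k-2)/(4k^2-2)}\Big).$$
Here we used $t\le r^{(2k-1)/(2k^2-1)}$. The two terms agree at $r=n^{\alpha(k)}$. Choosing $\delta$ small enough gives $O(n^{\alpha(k)+\varepsilon})$.

If a related pair exists, the algorithm finds one with probability at least $0.99-o(1)$. Outputs are verified, so $O(\log n)$ repetitions succeed w.h.p. ∎

## 6 Open Problems

- The quantum time exponent of Hopcroft's Problem in the plane now lies between $2/3$ and $7/9$. Can our checking step be made faster? Is there conditional evidence that $2/3$ cannot be reached?
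- For BCP and Furthest Pair in dimension $d\ge3$, a gap remains. Furthest Pair in $\mathbb R^3$ is a natural first target, since it has a near-linear classical algorithm [CS89].
- Our walks use $n^{2/3}$ or more quantum memory. What are the best time bounds with less memory?

## References

- **[ABV24]** V. Andrejevs, A. Belovs, J. Vihrovs. Quantum algorithms for Hopcroft's problem. MFCS 2024.
- **[ACL+20]** S. Aaronson, N.-H. Chia, H.-H. Lin, C. Wang, R. Zhang. On the quantum complexity of closest pair and related problems. CCC 2020.
- **[AESW91]** P. Agarwal, H. Edelsbrunner, O. Schwarzkopf, E. Welzl. Euclidean minimum spanning trees and bichromatic closest pairs. Discrete Comput. Geom., 1991.
- **[AJ22]** S. Akmal, C. Jin. Near-optimal quantum algorithms for string problems. SODA 2022.
- **[AL20]** A. Ambainis, N. Larka. Quantum algorithms for computational geometry problems. TQC 2020.
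- **[Amb07]** A. Ambainis. Quantum walk algorithm for element distinctness. SIAM J. Comput., 2007.
- **[Amb10]** A. Ambainis. Quantum search with variable times. Theory Comput. Syst., 2010.
- **[AS04]** S. Aaronson, Y. Shi. Quantum lower bounds for the collision and the element distinctness problems. J. ACM, 2004.
- **[BBHT98]** M. Boyer, G. Brassard, P. Høyer, A. Tapp. Tight bounds on quantum searching. Fortschr. Phys., 1998.
- **[BE00]** L. Billera, R. Ehrenborg. Monotonicity of the cd-index for polytopes. Math. Z., 2000.
- **[BHMT02]** G. Brassard, P. Høyer, M. Mosca, A. Tapp. Quantum amplitude amplification and estimation. Contemp. Math., 2002.
- **[BLPS22]** H. Buhrman, B. Loff, S. Patro, F. Speelman. Limits of quantum speed-ups for computational geometry and other problems. ITCS 2022.
- **[CEGS94]** B. Chazelle, H. Edelsbrunner, L. Guibas, M. Sharir. Algorithms for bichromatic line-segment problems and polyhedral terrains. Algorithmica, 1994.
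- **[Cha93]** B. Chazelle. Cutting hyperplanes for divide-and-conquer. Discrete Comput. Geom., 1993.
- **[Cla88]** K. Clarkson. A randomized algorithm for closest-point queries. SIAM J. Comput., 1988.
- **[CS89]** K. Clarkson, P. Shor. Applications of random sampling in computational geometry, II. Discrete Comput. Geom., 1989.
- **[CZ22]** T. Chan, D. W. Zheng. Hopcroft's problem, log* shaving, 2D fractional cascading, and decision trees. SODA 2022.
- **[ER26]** K. Elbassioni, S. Ray. Batched Grover search for problems in computational geometry. arXiv:2612.11694.
- **[HW87]** D. Haussler, E. Welzl. ε-nets and simplex range queries. Discrete Comput. Geom., 1987.
- **[Kir83]** D. Kirkpatrick. Optimal search in planar subdivisions. SIAM J. Comput., 1983.
- **[Mat92]** J. Matoušek. Efficient partition trees. Discrete Comput. Geom., 1992.
- **[Mat02]** J. Matoušek. *Lectures on Discrete Geometry*. Springer, 2002.
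- **[MNRS11]** F. Magniez, A. Nayak, J. Roland, M. Santha. Search via quantum walk. SIAM J. Comput., 2011.
- **[Mon18]** A. Montanaro. Quantum-walk speedup of backtracking algorithms. Theory Comput., 2018.
- **[PH77]** F. Preparata, S. J. Hong. Convex hulls of finite sets of points in two and three dimensions. Commun. ACM, 1977.
- **[SH76]** M. Shamos, D. Hoey. Geometric intersection problems. FOCS 1976.
- **[SST01]** K. Sadakane, N. Sugawara, T. Tokuyama. Quantum algorithms for intersection and proximity problems. ISAAC 2001.
- **[Vih25]** J. Vihrovs. Quantum search on computation trees. arXiv:2505.22405.
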